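\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\at}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The bi-parameter bilinear maximal function]{$L^p$ estimates below $L^1$ for the bi-parameter bilinear maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Lacey proved that the bilinear maximal function maps $L^p\times L^q$ into $L^r$ for $r>\frac23$, while H\"older's inequality only reaches $r>1$. We study the corresponding problem for averages over rectangles, whose singular integral counterpart is the unbounded double bilinear Hilbert transform.

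On $\R^2$ we prove estimates with $r<1$ that lose only a power of $\log L$, where $L$ is the number of dyadic side lengths allowed (Theorem 1.3). We do not know whether this loss can be removed. In the Cantor group model we settle the problem completely: the operator is bounded if and only if $r>1$, and for $r<1$ its norm grows at least like $L^{1/r-1}$ (Theorem 1.4). The Euclidean estimate is therefore false in the standard model. Its proof uses the Bogolyubov--Ruzsa lemma.
\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} Bilinear maximal function; multi-parameter operators; arithmetic progressions; Cantor group.}

\section{Introduction}

The bilinear maximal function is
\[
\mathcal B(f,g)(x):=\sup_{a>0}\frac1{2a}\int_{-a}^a|f(x+s)g(x-s)|\,ds .
\]
Throughout the paper $\frac1r=\frac1p+\frac1q$.

\begin{thm}[\cite{La}]\label{lacey}
If $1<p,q\le\infty$ and $r>\frac23$, then $\mathcal B$ maps $L^p\times L^q$ boundedly into $L^r$.
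\end{thm}

Testing on step functions gives the same statement on $\Z$. C. Demeter, T. Tao and C. Thiele \cite{DTT} extended it to multilinear averages, Y. Do, R. Oberlin and E. Palsson \cite{DOP} proved variational estimates, and N. Alves and L. Grafakos \cite{AG} recently studied the endpoint $p=q=1$.

In two parameters, C. Muscalu, J. Pipher, T. Tao and C. Thiele \cite{MPTT} used the chirp $e^{ixy}$ to show that the tensor product of two bilinear Hilbert transforms has no H\"older type bounds. Bounds do hold if one factor is a paraproduct \cite{Si,BM}. W. Dai and G. Lu \cite{DL} showed that they also hold if the symbol decays summably over the scales of one variable.

The bi-parameter maximal operator with side lengths in $S\subset(0,\infty)$ is
\[
\MM_S(f,g)(x,y):=\sup_{a,b\in S}\frac1{4ab}\int_{-a}^a\int_{-b}^b|f(x+s,y+t)g(x-s,y-t)|\,dt\,ds .
\]
It differs from the similarly named operators in \cite{GLPT,Lu}. H\"older's inequality and the strong maximal theorem \cite{JMZ} bound it for $r>1$.

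\begin{qu}\label{question}
Does Lacey's theorem extend to rectangles? That is, does $\MM_{(0,\infty)}$ map $L^p\times L^q$ into $L^r$ for some $r\le1$?
\end{qu}

Suppose that $S$ meets $L$ of the intervals $(2^{j-1},2^j]$. For $r<1$, summing over the scales of one variable, as in \cite{DL}, costs a power of $L$. We know of no better bound in the literature.

Chirps show what is at stake. Write $e(t)=e^{2\pi it}$. If $f=g=e(\alpha xy)$, then
\[
f(x+s,y+t)g(x-s,y-t)=e(2\alpha xy)e(2\alpha st).
\]
Averaging preserves this chirp when $|\alpha|ab\ll1$ and destroys it when $|\alpha|ab\gg1$. In a superposition of chirps, each rectangle thus selects a subfamily, and the supremum may be large if many subfamilies can be selected. On $\R^2$ the selection depends only on the area $ab$. Our main result comes from a version of this rigidity for arbitrary functions.

\begin{thm}\label{main1}
There are absolute constants $c_0,C_0>0$ with the following property. Let $1<p,q<\infty$ satisfy
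\begin{equation}\label{range}
\frac1r=\frac1p+\frac1q<1+c_0\min\Big(\frac1p,\frac1q\Big).
\end{equation}
If $S$ meets at most $L\ge2$ of the intervals $(2^{j-1},2^j]$, then
\[
\|\MM_S(f,g)\|_{L^r(\R^2)}\lesssim_{p,q}(\log L)^{C_0}\|f\|_{L^p(\R^2)}\|g\|_{L^q(\R^2)} .
\]
In particular, for $S=[R^{-1},R]$ the norm is $O((\log\log R)^{C_0})$ as $R\to\infty$.
\end{thm}

Problems in time-frequency analysis are commonly tested on a Cantor group. Let $\mathbb G=\F_3^{\mathbb N}$ and $\mathbb G_k=\{x:x_1=\dots=x_k=0\}$. For $z\in\mathbb G^2$ and $L\le\infty$ put
\[
\MM^{\mathbb G}_L(f,g)(z):=\sup_{0\le k,l<L}\frac1{|\mathbb G_k\times\mathbb G_l|}\int_{\mathbb G_k\times\mathbb G_l}|f(z+w)g(z-w)|\,dw .
\]
This group carries many more bilinear forms than $\R$, and here the answer to Question \ref{question} is negative.

\begin{thm}\label{main2}
Let $1<p,q<\infty$. Then $\MM^{\mathbb G}_\infty$ maps $L^p\times L^q$ boundedly into $L^r$ if and only if $r>1$. If $r<1$, the norm of $\MM^{\mathbb G}_L$ is $\gtrsim L^{1/r-1}$.
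\end{thm}

Theorem \ref{main1} also has a consequence without truncation at small scales.

\begin{cor}\label{cor}
Assume \eqref{range}. Let $f\in L^p(\R^2)$ and $g\in L^q(\R^2)$ satisfy
\[
\|f(\cdot+h)-f\|_p+\|g(\cdot+h)-g\|_q=O\big((\log\log\tfrac1{|h|})^{-C_0-1}\big)\qquad(h\to0).
\]
Then $\MM_{(0,1]}(f,g)\in L^r$, and for almost every $z$ the averages of $f(z+w)g(z-w)$ over $w\in[-a,a]\times[-b,b]$ tend to $f(z)g(z)$ as $a,b\to0$ independently.
\end{cor}

\begin{rem}
Theorem \ref{main1} falls short of a full answer to Question \ref{question} by the factor $(\log L)^{C_0}$. Its content lies in the case $r<1$, since for $r=1$ such a bound follows from interpolation alone. We make no attempt to optimize $c_0$ or $C_0$.
\end{rem}

The starting point is the method of Dai and Lu \cite{DL}. They freeze the scale in $x$, expand in a system of wave packets that is orthogonal at this scale, apply the one-parameter theory in $y$ to each coefficient, and sum by the inequalities of H\"older and Bessel. They then add up the frozen scales, which their decay hypothesis permits.

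We have no decay, so one orthogonal system must serve many scales at once. We use systems $e(\ell(y)x)$ whose frequencies $\ell(y)$ are affine in $y$. The identity $\ell(y+t)+\ell(y-t)=2\ell(y)$ lets us run the scheme of \cite{DL} on them (Lemma \ref{model}). The main task is to decompose an arbitrary set into few such systems (Proposition \ref{decomp}).

Several further ideas are borrowed. The passage from a graph of frequencies to an arithmetic progression follows W. T. Gowers \cite{Go1}, with the bounds of T. Sanders \cite{Sa}. The convex splitting in Section 3.3 is of the kind discussed in \cite{Go2}. The use of variation to reduce a supremum of trigonometric polynomials to a small net goes back to J. Bourgain; see \cite{Bo}.

Section 2 reduces Theorem \ref{main1} to a restricted weak type estimate. Section 3 contains the decomposition. Theorem \ref{main1} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{main2} in Section 5.

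\section{Reduction to a restricted weak type estimate for discrete model operators}

We write $X\lessapprox Y$ if $X\le C(\log L)^CY$ with $C$ absolute. The average of $h$ over a set $T$ is $\av h_T$. For vectors, $\|\cdot\|$ is the $\ell^2$ norm.

\subsection{Discretization}
We work on $\R\times\Z$ with the product of Lebesgue and counting measure. In each coordinate fix one of the three nested grids
\[
\{2^j([0,1)+n+(-1)^j\theta):j,n\in\Z\},\qquad\theta\in\{0,\tfrac13,\tfrac23\},
\]
with $j\ge0$ in the second coordinate. The letters $I$ and $J$ denote grid intervals in the first and second coordinate respectively.

Let $L$ be a large power of two. Fix powers of two $N_1<\dots<N_L$ (the \emph{widths}) and $M_1<\dots<M_L$ (the \emph{heights}). Let $\RR$ be the family of rectangles $R=I\times J$ for which $N=|I|$ is a width and $M=|J|$ is a height.

Let $\varphi\ge0$ be smooth and even, equal to $1$ on $[-\frac1{16},\frac1{16}]$ and supported in $[-\frac18,\frac18]$. Call $z=(x,y)$ \emph{central} in $R$ if $[x-\frac N8,x+\frac N8]\subset I$ and $[y-\frac M8,y+\frac M8]\subset J$. For such $z$ set
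\[
A_R(g,h)(z):=\frac1{NM}\sum_{t\in\Z}\int g(x+s,y+t)h(x-s,y-t)\varphi\Big(\frac sN\Big)\varphi\Big(\frac tM\Big)ds,
\]
and set $A_R(g,h)(z)=0$ otherwise. Only the values of $g,h$ on $R$ matter, and
\begin{equation}\label{CS}
|A_R(g,h)|\lesssim\av{|g|^2}_R^{1/2}\av{|h|^2}_R^{1/2}.
\end{equation}

\begin{prop}\label{RW}
There is an absolute constant $\gamma>0$ such that the following holds when $M_1$ is large enough in terms of $L$. Let $F\subset\R\times\Z$ be bounded and measurable, $f=\chi_F$ and $L^{-1}\le\lambda\le1$. Then
\[
E:=\Big\{\sup_{R\in\RR}A_R(f,f)>\lambda\Big\}\qquad\text{satisfies}\qquad|E|\lessapprox\lambda^{\gamma-1}|F| .
\]
\end{prop}

This implies that for all measurable $F\subset\R^2$ and $0<\lambda\le1$,
\begin{equation}\label{level}
|\{\MM_S(\chi_F,\chi_F)>\lambda\}|\lessapprox\lambda^{\gamma/2-1}|F| .
\end{equation}
Indeed, by positivity we may assume that $S\subset2^{\Z}$. By outer regularity and monotone convergence we may assume that $F$ is a finite union of dyadic squares. We enlarge $L$, if necessary, to a power of two exceeding $C/\lambda$. The resulting powers of $\log(C/\lambda)$ are absorbed by $\lambda^{\gamma/2}$.

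After a large dilation in $y$, the heights are as large as required and $\chi_F(x,\cdot)$ is constant between consecutive integers. Let $\widetilde F$ be the set of $(x,u)\in\R\times\Z$ within vertical distance $2$ of $F$. Then $|\widetilde F|\lesssim|F|$. Every point is central in a rectangle of size $16a\times16b$ from one of the nine pairs of grids. Hence $\MM_S(\chi_F,\chi_F)(x,y)$ is at most a constant times the largest of nine functions $\sup_RA_R(\chi_{\widetilde F},\chi_{\widetilde F})(x,\lfloor y\rfloor)$, and \eqref{level} follows.

\subsection{Multi-linear interpolation}
Let $X$ be the measure of $\{\MM_S(\chi_F,\chi_G)>\lambda\}$, which vanishes for $\lambda\ge1$. By \eqref{level} for $F\cup G$, and by the strong maximal theorem,
\[
X\lessapprox\lambda^{\gamma/2-1}\max(|F|,|G|),\qquad X\lesssim_\varepsilon\lambda^{-1-\varepsilon}\min(|F|,|G|).
\]
Take the geometric mean with weights $\theta=\min(\frac rp,\frac rq)$ and $1-\theta$. With $c_0=\gamma/2$, condition \eqref{range} says that $r>1-c_0\theta$. For small $\varepsilon$ we therefore get
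\[
X\lesssim_{p,q}(\log L)^C\lambda^{-r}|F|^{r/p}|G|^{r/q}.
\]
The region \eqref{range} is open, so the multilinear Marcinkiewicz theorem \cite{GLLZ} yields Theorem \ref{main1}.

It remains to prove Proposition \ref{RW}. Its notation is kept in Sections 3 and 4.

\section{Progressions, lines and atoms}

\subsection{Progressions}
An \emph{additive quadruple} is a solution of $z_1+z_2=z_3+z_4$. A \emph{progression} of dimension $d$ is a set $P=\pi(\Z^d\cap B)$, where $B\subset\R^d$ is an axis-parallel box centered at $0$, and $\pi$ is linear and injective on $\Z^d\cap B$. We use three facts about finite sets $A\subset\Z^2$, with $H\ge2$.

\begin{itemize}
\item (Balog--Szemer\'edi--Gowers; see \cite{TV}.) If $A$ has at least $|A|^3/H$ additive quadruples, then some $A'\subset A$ satisfies $|A'|\ge H^{-C}|A|$ and $|A'+A'|\le H^C|A'|$.
\item (Pl\"unnecke--Ruzsa; see \cite{TV}.) If $|A+A|\le H|A|$, then $|mA-nA|\le H^{m+n}|A|$.
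\item (Sanders \cite{Sa}.) If $|A+A|\le H|A|$, then $2A-2A$ contains a progression of dimension $O(\log^6H)$ and size at least $\exp(-C\log^7H)|A|$.
\end{itemize}

Put $K=L^{1000}$ and $Q_0=\exp(C\log^7K)$, with $C$ large.

\begin{lem}\label{piece}
Suppose that $\Gamma\subset J\times\Z$ has at most $K$ points over each $u\in J$ and at least $|J|^3/K$ additive quadruples. Then at least $|J|/Q_0$ points of $\Gamma$ lie in a translate of a progression $P\subset\Z^2$ of dimension $d\le\log Q_0$ with $|P|\le Q_0|J|$.
\end{lem}

\begin{proof}
We have $K^{-1/3}|J|\le|\Gamma|\le K|J|$. The three facts give $A'\subset\Gamma$ and $P\subset2A'-2A'$ with
\[
\exp(-C'\log^7K)|J|\le|P|\le K^{C'}|J|,\qquad|A'+P|\le K^{C'}|A'|.
\]
Since $P=-P$, some translate of $P$ contains at least $|A'||P|/|A'+P|$ points of $A'$.
\end{proof}

We call the set of points supplied by this lemma, after any dilation of the second coordinate, a \emph{piece} with \emph{home} $J$.

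\subsection{Lines}
The next lemma is the rigidity statement mentioned in the introduction. Put $\delta=(KQ_0)^{-6}$. We order pairs coordinatewise.

\begin{lem}\label{lines}
Let $\Pi$ be a piece with home $J$. Consider the pairs $(N,M)$ of a width and a height with $M\le|J|$. One can choose at most $d+1$ of them, called \emph{corners}, so that the following holds.

\emph{(a)} Let $(N,M)$ be a corner and $J'\subset J$ with $|J'|=M$. There are at most $(KQ_0)^C(d+1)^{Cd}$ affine functions $\ell$ such that each $(u,\xi)\in\Pi$ with $u\in J'$ satisfies $|\xi-\ell(u)|\le1/N$ for one of them.

\emph{(b)} If $(N,M)$ lies below no corner, then $\Pi$ has fewer than $\delta M$ points in any product of intervals of lengths $M$ and $1/N$.
\end{lem}

\begin{proof}
In this proof $Q'$ denotes varying quantities of the form $(KQ_0)^C(d+1)^{Cd}$. We use two facts about a symmetric convex body $\mathcal K$ and a lattice of covolume $1$ in dimension $m$; see \cite[Chapter 3]{TV}. Here $\#$ counts lattice points. First, $\#(t\mathcal K)\le(4t+1)^m\#\mathcal K$ for $t\ge1$. Second, if the lattice points of $\mathcal K$ span the space, then
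\begin{equation}\label{vol}
2^{-m}\operatorname{vol}\mathcal K\le\#\mathcal K\le3^mm!\operatorname{vol}\mathcal K .
\end{equation}

After a translation, $\Pi\subset\pi(\Z^d\cap B)$ with $\pi=(\pi_1,\pi_2)$. Let
\[
B(N,M)=\{v\in2B:|\pi_1v|\le M,\ N|\pi_2v|\le1\}.
\]
The points of $\Pi$ have at least $|J|/(KQ_0)$ distinct first coordinates. So $\Z^d\cap B$ has at least $|J|/(3MKQ_0)$ points whose images under $\pi_1$ are more than $2M$ apart. The translates of $B(0,M)$ by these points are disjoint and lie in $3B$. Since $\#(3B)\le13^dQ_0|J|$, we get
\begin{equation}\label{count}
\#B(0,M)\le Q'M .
\end{equation}

Call $(N,M)$ \emph{heavy} if $\#B(N,M)\ge\delta M$. Taking differences shows that the conclusion of (b) holds for every pair that is not heavy.

List the maximal heavy pairs with $N$ increasing, so that $M$ decreases. Along this list the bodies $B(N,M)$ \emph{decrease}, and so do the spans of their lattice points. Thus the list splits into at most $d+1$ runs with constant span. To a run that begins at $(N_a,M_a)$ and ends at $(N_b,M_b)$ we assign the corner $(N_b,M_a)$. Every heavy pair lies below a corner, which proves (b).

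Fix a run with span $V$, and let $B_a=B(N_a,M_a)$ and $\mathcal K=B(N_a,M_b)\cap V$. We claim that
\begin{equation}\label{thin}
h:=\max_{\mathcal K}|\pi_2|\le Q'/N_b .
\end{equation}
We may assume $h>0$. The slab $\mathcal K\cap\{|\pi_2|\le1/N_b\}$ equals $B(N_b,M_b)\cap V$. Its lattice points span $V$ and number at least $\delta M_b$. By \eqref{vol} and \eqref{count}, it occupies at least $1/Q'$ of the volume of $\mathcal K$. On the other hand, the section $\mathcal K\cap\ker\pi_2$ is the largest of the parallel sections, and $\mathcal K$ contains a cone of height $h$ on each side of it. So the slab occupies at most $d/(N_bh)$ of the volume. This proves \eqref{thin}.

Let $v_0$ maximize $\pi_1$ on $B_a\cap V$ and put $\alpha=\pi_2v_0/\pi_1v_0$. For $v\in B_a\cap V$, the vector $\frac12(v-\frac{\pi_1v}{\pi_1v_0}v_0)$ lies in $B_a\cap V\cap\ker\pi_1\subset\mathcal K$. Hence
\begin{equation}\label{slope}
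|\pi_2v-\alpha\pi_1v|\le Q'/N_b\qquad(v\in\Z^d\cap B_a).
\end{equation}
If $\pi_1v_0=0$, this holds with $\alpha=0$.

Finally let $|J'|=M_a$. Among the preimages of the points of $\Pi$ over $J'$, take a maximal set whose nonzero differences avoid $B_a$. The translates of $\frac12B_a$ by its points are disjoint and lie in a lattice translate of $\frac32B(0,M_a)$. By \eqref{count} and heaviness, the set has at most $Q'$ points. By maximality and \eqref{slope}, the points of $\Pi$ over $J'$ lie within $Q'/N_b$ of $Q'$ lines of slope $\alpha$. Adding parallel lines at spacing $1/N_b$ gives (a).
\end{proof}

Fix a power of two $Q$, with $\log Q\lessapprox1$, that exceeds $LKQ_0$ times the bound in (a). We assume from now on that $M_1\ge Q^{10}$.

\subsection{Atoms}
We recall the large sieve inequality \cite{MV}. If the numbers $\xi_j$ are $|I|^{-1}$-separated, then
\begin{equation}\label{sieve}
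\sum_j|\av{g\,e(-\xi_j\cdot)}_I|^2\lesssim\av{|g|^2}_I,\qquad
\Big\langle\Big|\sum_ja_je(\xi_j\cdot)\Big|^2\Big\rangle_I\lesssim\sum_j|a_j|^2 .
\end{equation}
The second inequality can be reversed if they are $2|I|^{-1}$-separated.

\begin{defn}
An \emph{atom} $\at$ consists of the following data.
\begin{itemize}
\item A grid rectangle $I_\at\times J_\at$ such that $|I_\at|$ is a width, and a width $N_\at\le|I_\at|$.
\item A family $\RR_\at\subset\RR$ of subrectangles of $I_\at\times J_\at$ of width at least $N_\at$.
\item At most $Q$ affine functions $\ell$, with slopes $\alpha_\ell$, whose values at each $u\in J_\at$ are $Q^{10}/N_\at$-separated.
\item Vectors $a(u)=(a_\ell(u))_\ell$ for $u\in J_\at$, with $|a_\ell(u)|\le Q$.
\end{itemize}
Its \emph{mass} is $m(\at)=|I_\at|\sum_u\|a(u)\|^2$. For $R\in\RR_\at$ we put
\[
f_{\at,R}(x,u)=\sum_{\ell:\ |\alpha_\ell||R|\le Q^6}a_\ell(u)e(\ell(u)x).
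\]
\end{defn}

Let $\|h\|_R=\sup_{\xi,\eta}|\av{h(x,u)e(-\xi x-\eta u)}_R|$. Call a family $(h_R)_{R\in\RR}$ \emph{negligible} if
\[
\sum_R\|h_R\|_R^2\,|F\cap R|\lesssim L^{-5}|F| .
\]
This holds if $\sup_R\|h_R\|_R\lesssim L^{-4}$, and also if $\sum_R\int_R|h_R|^2\lesssim L^{-5}|F|$. A sum of boundedly many negligible families is negligible.

Writing $\varphi$ as a Fourier integral expresses $A_R(h,f)(z)$, at central $z$, as an average of convolutions of modulates of $|R|^{-1}h\chi_R$ with $f\chi_R$, evaluated at $2z$ and multiplied by unimodular factors. By Plancherel's theorem,
\begin{equation}\label{unif}
\|A_R(h,f)\|_2^2\lesssim\|h\|_R^2\,|F\cap R| .
\end{equation}

\begin{prop}\label{decomp}
There are finitely many atoms, a negligible family $(h_R)$, and functions $\omega_N,\omega'_M\ge0$ indexed by the widths and heights, such that on each $R\in\RR$ of size $N\times M$,
\[
f=\sum_{\at:\,R\in\RR_\at}f_{\at,R}+h_R+g_R,\qquad|g_R|^2\le\omega_N+\omega_M' .
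\]
The sum has $\lessapprox1$ terms, and
\[
\sum_\at m(\at)+\sum_N\int\omega_N+\sum_M\int\omega'_M\lessapprox|F| .
\]
\end{prop}

We need some notation for the proof. For $1\le k\le L$ let $2^{v(k)}$ be the largest power of two dividing $k$, and let $k^+=k+2^{v(k)}$. The \emph{chain} of $k$ is $\{k,k^+,k^{++},\dots\}\cap[1,L]$. It has $O(\log L)$ elements, and it contains $k'$ exactly when $k'-2^{v(k')}<k\le k'$. For a fixed value of $v(k)$, the intervals $[k,k^+)$ are disjoint.

\begin{proof}
\emph{Step 1: expansion of the rows.}
Fix $u$ and write $f_u=f(\cdot,u)$. Let $\mathcal C_k\subset L^2(\R)$ consist of all $g$ with $|\av{g\,e(-\xi\cdot)}_I|\le L^{-10}$ for every $\xi\in\R$ and every $I$ of length $N_k$. These closed convex sets increase with $k$. Define $s_k$ by requiring that $f_u-s_k$ be the point of $\mathcal C_k$ nearest to $f_u$, and put $s_k=0$ for $k>L$. Convexity gives
\[
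\|s_k-s_{k'}\|_2^2\le\|s_k\|_2^2-\|s_{k'}\|_2^2\qquad(k<k').
\]
Let $D_k=s_k-s_{k^+}$. Then $s_k$ is the sum of $D_{k'}$ over the chain of $k$, and $\sum_k\|D_k\|_2^2\lesssim\log L\,\|f_u\|_2^2$.

The minimization takes place separately on each $I$ of length $N_k$. So for every $g\in\mathcal C_k$,
\[
|\av{s_k\bar g}_I|\le\operatorname{Re}\av{s_k\overline{(f_u-s_k)}}_I\le\av{f_u}_I .
\]
By the Hahn--Banach theorem, $s_k|_I$ lies in $L^{10}\av{f_u}_I$ times the closed absolutely convex hull of the exponentials. The Fourier coefficients of an exponential on any interval have $\ell^{3/2}$ norm $O(1)$. Hence those of $D_k$ on $I$ have $\ell^{3/2}$ norm $\lesssim L^{10}(\av{f_u}_I+\av{f_u}_{I^+})$. Here $I^+\supset I$ has length $N_{k^+}$, and its term is absent if $k^+>L$.

Discard the coefficients of modulus below $L^{-100}$. For each $k$, the discarded part has squared $L^2(\R\times\Z)$ norm $\lesssim L^{-35}|F|$. Each remaining term is a \emph{wave} $w$ of \emph{class} $k$. It equals $c_we(\xi_wx)$ on a segment $I_w\times\{u_w\}$ and vanishes elsewhere, and $|I_w|\xi_w\in\Z$. Waves of the same class are orthogonal, each segment carries at most $L^{170}$ of them, and
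\begin{equation}\label{waves}
|c_w|\le L^{11},\qquad\sum_w|c_w|^2|I_w|\lessapprox|F|,\qquad\sum_w|I_w|\le L^{201}|F| .
\end{equation}
A wave is \emph{active} at the width $N_k$ if its class is in the chain of $k$. On each $R$, the function $f$ is the sum of the active waves, up to a negligible family.

\emph{Step 2: extraction of pieces.}
Fix a class $k'$ and an interval $I'$ of length $N_{k'}$. Identify the waves having $I_w=I'$ with the points $(u_w,\xi_w)$. Go through the intervals $J$ whose length is a height, from the longest to the shortest. For each $J$, use Lemma \ref{piece} to remove pieces with home $J$ until the remaining points over $J$ have fewer than $|J|^3/K$ additive quadruples. At most $KQ_0$ pieces have home $J$.

Let $U$ be the sum of the $n$ waves then remaining over $J$. They have at most $\min(|J|^3/K,n^3)\le K^{-2/3}|J|^2n$ additive quadruples. Bernstein's inequality in $\eta$ gives
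\[
\Big\langle\sup_\eta\big|\av{U(x,\cdot)e(-\eta\cdot)}_J\big|^4\Big\rangle_{x\in I'}
\lesssim\frac1{|J|^3}\Big\langle\int_0^1\Big|\sum_{u\in J}U(x,u)e(-\eta u)\Big|^4d\eta\Big\rangle_{x\in I'}
\le\frac{L^{44}n}{K^{2/3}|J|}.
\]
By Jensen's inequality and \eqref{waves}, the sum of $|R|\,\|U\|_R^4$ over all classes and all $R=I\times J$ with $I\subset I'$ is $\lesssim L^{-400}|F|$. By the Cauchy--Schwarz inequality, the remaining waves form a negligible family.

Every other active wave meeting $R=I\times J$ lies in one of at most $L^2KQ_0$ pieces whose homes contain $J$. Suppose that $(N,M)$ lies below no corner of such a piece. Split its waves over $J$ according to whether $N|\xi-\xi_w|\le\delta^{-1/2}$. Lemma \ref{lines}(b) then bounds the norm $\|\cdot\|_R$ of their sum by
\[
\sup_\xi\frac{L^{11}}M\sum_w\min\Big(1,\frac1{N|\xi-\xi_w|}\Big)\lesssim L^{11}K\delta^{1/2}.
\]
So these pieces together are negligible as well.

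\emph{Step 3: groups.}
For each piece consider the pairs $(k,l)$ such that its waves are active at $N_k$ and $(N_k,M_l)$ lies below a corner. Partition this set into $\lessapprox1$ \emph{boxes}. Each box is a product of two dyadic intervals of indices and lies below a single corner.

The \emph{group} $(k',\mathfrak b)$ consists of all waves of class $k'$ whose piece has the box $\mathfrak b$. Each wave is in $\lessapprox1$ groups. On a rectangle of size $N_k\times M_l$, what is left of $f$ is the sum of the $O(\log^3L)$ nonempty groups with $(k,l)\in\mathfrak b$.

Fix a group, and let $N^+,M^+$ be the largest width and height in its box. If $N>N^+/Q^{10}$ or $M>M^+/Q^{10}$, we put the whole group into $g_R$. This concerns $O(\log Q)$ widths and $O(\log Q)$ heights. From now on we consider only the other sizes.

Fix $I'$ and $J^+$ with $|I'|=N_{k'}$ and $|J^+|=M^+$. By Lemma \ref{lines}(a), each wave of the group in $I'\times J^+$ can be assigned one of at most $Q$ distinct lines $\ell$, with $|\xi_w-\ell(u_w)|\le1/N^+$.

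Cut $J^+$ into intervals $J^0$ of length $M^+/Q^{10}$. Discard those within distance $|J^0|$ of a point where two of the lines cross. There are $O(Q^2)$ of them. The sum of the group is bounded by $K$. Moreover, the rectangles $I'\times J^+$ that it meets have total measure at most $Q_0\sum_w|I_w|\le KQ_0|F|$, because each $J^+$ lies in the home of a piece. So the discarded part has squared $L^2$ norm $\lesssim Q^{-5}|F|$, and these parts are negligible. On each remaining $J^0$, the distance between any two lines varies by a factor of at most $2$.

\emph{Step 4: separation of the lines.}
Fix such a $J^0$, and measure distances between lines at one fixed point of it. We cluster the lines by the familiar rule of merging the smaller set into the larger. At very negative levels $j$, each line is a cluster and is its own center. To pass from level $j-1$ to level $j$, examine the clusters in order of decreasing cardinality. Keep a center if it is at distance at least $2^j$ from all centers already kept. Otherwise merge its cluster into that of a kept center at distance less than $2^j$.

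The centers at level $j$ are $2^j$-separated. Whenever the center of a line changes, the size of its cluster at least doubles, so this happens at most $\log_2Q$ times. If the latest change occurred at level $j$, the line is within $2^{j+1}$ of its center.

For the width $N$ we use the level $2^j=2Q^{10}/N$. Call a wave \emph{regular} at $N$ if its line is within $1/(Q^{10}N)$ of its center $\ell$. In that case
\begin{equation}\label{reg}
|\xi_w-\ell(u_w)|\le3/(Q^{10}N).
\end{equation}
A wave can be irregular only during the $O(\log Q)$ levels that follow a change of center, hence at $O(\log^2Q)$ widths. We put the irregular waves into $g_R$.

Now $g_R$ is a sum of $\lessapprox1$ functions. Each is a sum of waves from one group and is attached to a single width or a single height. Each wave occurs in $\lessapprox1$ of these functions altogether. Let $\omega_N$ and $\omega'_M$ be the sums of the squared moduli of the functions attached to $N$ and to $M$, multiplied by $C\log^3L$. Orthogonality and \eqref{waves} give the required bounds.

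\emph{Step 5: atoms.}
For each wave, partition its regular widths into $\lessapprox1$ dyadic intervals of indices on which its center is constant. Fix such an interval $\mathfrak d$ and consider the waves of the group in $I'\times J^0$ that use it. Let $N_\at$ be the smallest width in $\mathfrak d$, let $J_\at=J^0$, and let $I_\at\subset I'$ be any interval whose length is the largest width in $\mathfrak d$.

The lines of $\at$ are the centers for the width $N_\at$. Choose $x_\at\in I_\at$ and put
\[
a_\ell(u)=\sum_wc_we\big((\xi_w-\ell(u))x_\at\big),
\]
summing over those of our waves that have $u_w=u$ and center $\ell$. Let $\RR_\at$ consist of the rectangles in $I_\at\times J_\at$ with width in $\mathfrak d$ and height in the box of the group. Each $R$ belongs to $O(\log^4L)$ such families.

By \eqref{reg}, the sum of our waves differs on $I_\at\times J_\at$ from $\sum_\ell a_\ell(u)e(\ell(u)x)$ by $O(KQ^{-10})$, and only on rows that carry a wave. This error is negligible. The reversed inequality \eqref{sieve}, the orthogonality of the waves on $I'$, and \eqref{waves} give $\sum_\at m(\at)\lessapprox|F|$.

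Finally, suppose that $|\alpha_\ell|NM>Q^6$. For any $\xi$, only $O(M/Q^3)$ values $u\in J$ satisfy $N|\ell(u)-\xi|\le Q^3$. So these lines contribute a function with $\|\cdot\|_R\lesssim Q^2Q^{-3}$, which is negligible. What remains is $f_{\at,R}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

For sequences $a,b$ on $\Z$ let $S_n^\pm(a,b)(y)=\frac1n\sum_{0\le t<n}a(y\pm t)b(y\mp t)$. Besides Theorem \ref{lacey}, we use the following case of the variational theorem of Do, Oberlin and Palsson.

\begin{thm}[\cite{DOP}]\label{dop}
There is $2<\varrho<\infty$ such that
\[
\sum_{y\in\Z}\ \sup_{n_0<n_1<\cdots}\Big(\sum_i\big|S^\pm_{n_{i+1}}(a,b)(y)-S^\pm_{n_i}(a,b)(y)\big|^\varrho\Big)^{1/\varrho}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}.
\]
\end{thm}

With a large absolute constant $C_1$, to be fixed in Section 4.4, set
\[
\gamma=\frac1{200\varrho},\qquad\tau=\lambda^{1-\gamma},\qquad\mu=\frac\lambda{(\log L)^{C_1}},\qquad\beta=\frac{\mu^2}\tau .
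\]
The exceptional set $\Omega$ is the union of all grid rectangles $T$ with $\av f_T>\tau$, and of all $I_\at\times J$ with $J\subset J_\at$ and $\av{\|a\|^2}_J>\tau$. The $L\log L$ estimate for the strong maximal function and Proposition \ref{decomp} give
\begin{equation}\label{omega}
|\Omega|\lessapprox\lambda^{\gamma-1}|F| .
\end{equation}
We call $R\in\RR$ a \emph{witness} of $z$ if $A_R(f,f)(z)>\lambda$.

\subsection{Estimates at a frozen scale}

\begin{lem}\label{frozen}
Let $\omega_N\ge0$ be any functions indexed by the widths. The set of $z\notin\Omega$ having a witness $R=I\times J$ with $\av{\omega_{|I|}}_R>\beta$ has measure
\[
\lessapprox\lambda^{-7/8-2\gamma}\sum_N\int\omega_N .
\]
The same holds with heights in place of widths.
\end{lem}

\begin{proof}
We first show, for any $F$, that the points with a witness of one given height $M$ form a set of measure $\lesssim\lambda^{-7/8}|F|$. Let $\sigma=\lambda^{1/2}$. Let $m_u$ be the Hardy--Littlewood maximal function of $f_u$, replaced by $0$ where it is at most $\sigma$. Then
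\[
\mathcal B(f_u,f_v)\le\sigma^{1/4}\mathcal B(f_u,f_v)^{3/4}+m_u^{1/2}m_v^{1/2}.
\]
Put $u=y+t$, $v=y-t$ and average over $|t|\le M$. By Theorem \ref{lacey} with $p=q=\frac32$, the first term has integral $\lesssim\sigma^{1/4}|F|$. By the same theorem in the variable $y$, the $\frac34$-th power of the second term has integral
\[
\lesssim\sum_u\int m_u^{3/4}\lesssim\sigma^{-1/4}|F|,
\]
where the last step is the weak type $(1,1)$ inequality. Chebyshev's inequality proves the assertion. Exchanging the variables proves it for one given width.

For each $N$, take the maximal $R^*\in\RR$ of width $N$ with $\av{\omega_N}_{R^*}>\beta$. Their total measure is at most $\beta^{-1}\int\omega_N$. If $R^*\not\subset\Omega$, then $|F\cap R^*|\le\tau|R^*|$. Apply the assertion to $F\cap R^*$ and sum, using $\tau/\beta\lessapprox\lambda^{-2\gamma}$. Heights are treated in the same way.
\end{proof}

\subsection{Estimates for the model operator}
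Let $T=I\times J$. Consider at most $Q$ lines $\ell$ whose values at each point of $J$ are $|I|^{-1}$-separated. For vector-valued sequences $a=(a_\ell)$ and $b=(b_\ell)$ supported in $J$, define
\[
\mathcal P(a,b)(x,y)=\max_\pm\,\sup_{n\ge1}\,\sup_{\alpha\in\R}\Big|\sum_{\ell:\,\alpha_\ell\le\alpha}e(2\ell(y)x)\,S^\pm_n(a_\ell,b_\ell)(y)\Big| .
\]

\begin{lem}\label{model}
Suppose that $\av{\|a\|^2}_J\lesssim\tau$, and that for some $\nu\ge0$ with $\av\nu_J\lesssim\tau$ we have $\|b(v)\|^2\lesssim\nu(v)$ and $\max_\ell|b_\ell(v)|\le\nu(v)$. Then
\[
|T\cap\{\mathcal P(a,b)>\mu\}|\lessapprox\lambda^{4\gamma}|T| .
\]
\end{lem}

\begin{proof}
Let $\sigma=\lambda^{3/4}$, $b'=b\chi_{\{\nu\le\sigma\}}$ and $b''=b-b'$. We have $\mathcal P(a,b'')\lesssim\mathcal B(\|a\|,\|b''\|)$ and $\av{\|b''\|^{3/2}}_J\lesssim\sigma^{-1/4}\tau$. By Theorem \ref{lacey} with $(p,q,r)=(2,\frac32,\frac67)$, the proportion of $T$ on which $\mathcal P(a,b'')>\mu/2$ is
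\[
\lesssim\tau\sigma^{-1/7}\mu^{-6/7}\lessapprox\lambda^{1/28-\gamma}\le\lambda^{4\gamma}.
\]

For $b'$, fix a sign and let $\mathcal V(y)$ be the sum over $\ell$ of the $\varrho$-variations of $S_n^\pm(a_\ell,b'_\ell)(y)$. As in \cite{DL}, we apply the one-parameter theorem to each coefficient and then sum:
\[
\sum_y\mathcal V(y)\lesssim\sum_\ell\|a_\ell\|_{\ell^2}\|b_\ell\|_{\ell^2}\lesssim\tau|J| .
\]
Discard those $y$ at which $\mathcal V$, or the Hardy--Littlewood maximal function of $\|a\|^2$, exceeds $\lambda^{-4\gamma}\tau$. They form a proportion $O(\lambda^{4\gamma})$ of $J$.

Fix any other $y\in J$. By Minkowski's inequality, the vectors $X_n=(S^\pm_n(a_\ell,b'_\ell)(y))_\ell$ have $\varrho$-variation at most $\mathcal V(y)$ in $\ell^1$. So we can choose
\[
1+(4\mathcal V(y)/\mu)^\varrho\lessapprox\lambda^{-5\gamma\varrho}
\]
or fewer of them such that every $X_n$ is within $\mu/4$ of a chosen one in $\ell^1$. Also $\|X_n\|^2\lesssim\sigma^2\lambda^{-4\gamma}\tau$, because $|b'_\ell|\le\sigma$.

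By \eqref{sieve} and the Rademacher--Menshov inequality, the maximal partial sum of $\sum_\ell X_n(\ell)e(2\ell(y)x)$, with the lines ordered by slope, has mean square $\lesssim(\log Q)^2\|X_n\|^2$ on $I$. It therefore exceeds $\mu/4$ on a proportion $\lessapprox\lambda^{1/2-5\gamma}$ of $I$. Summing over the chosen vectors gives $\lambda^{1/2-5\gamma(\varrho+1)}\le\lambda^{4\gamma}$.
\end{proof}

\subsection{Estimates for the atoms}
For each atom $\at$ take the maximal intervals $J^*\subset J_\at$ with $\av{\|a\|^2}_{J^*}>\beta$, and keep the rectangles $T=I_\at\times J^*$ that are not contained in $\Omega$. In sums over $T$ we also sum over the atoms. Then
\begin{equation}\label{T}
\sum_T|F\cap T|\le\tau\sum_T|T|\le\frac\tau\beta\sum_\at m(\at)\lessapprox\lambda^{-2\gamma}|F| .
\end{equation}
Let $z\notin\Omega$ be central in $R\in\RR_\at$. If $R$ lies in none of the rectangles $T$ of $\at$, then \eqref{CS} and \eqref{sieve} give
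\begin{equation}\label{small}
|A_R(f_{\at,R},f)(z)|\lesssim(\beta\tau)^{1/2}=\mu .
\end{equation}

Fix $T$. For $v\in J^*$ and $I\subset I_\at$ with $|I|\ge N_\at/Q^{10}$, put
\[
b_\ell(I,v)=\av{f_v\,e(-\ell(v)\,\cdot)}_I .
\]
For fixed $v$ the vectors $b(I,v)$ form a martingale in $I$. Moreover, by \eqref{sieve},
\begin{equation}\label{b}
\|b(I,v)\|^2\lesssim\av{f_v}_I,\qquad|b_\ell(I,v)|\le\av{f_v}_I .
\end{equation}

For $|I|=N_k\ge N_\at$ we define two quantities. Let $\rho(I,v)$ be the mean of $\|b(\tilde I,v)-b(I,v)\|^2$ over the intervals $\tilde I\subset I$ of length $|I|/Q^{10}$. Let $\Delta(I,v)=b(I,v)-b(I^+,v)$, where $I^+\supset I$ has length $N_{k^+}$. Terms involving $I^+$ are omitted when there is no such interval inside $I_\at$. Orthogonality of martingale increments and \eqref{b} give
\begin{equation}\label{mart}
\sum_{v\in J^*}\sum_I|I|\big(\rho(I,v)+\|\Delta(I,v)\|^2\big)\lessapprox|F\cap T| .
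\end{equation}

Now let $R=I\times J\subset T$, $z=(x,y)$, $u=y+t$ and $v=y-t$. Since $\ell$ is affine,
\[
e(\ell(u)(x+s))f_v(x-s)=e(2\ell(y)x)\,e(2\alpha_\ell ts)\,\big[f_v\,e(-\ell(v)\,\cdot)\big](x-s).
\]
If $|\alpha_\ell|NM\le Q^6$ and $|t|\le M$, the kernel $e(2\alpha_\ell ts)\varphi(s/N)/N$ has total variation $O(Q^6/N)$ in $s$. So in the $s$-integral we may replace the bracket by its averages on intervals of length $N/Q^{10}$, with error $O(Q^{-4})$. We then replace these averages by $b_\ell(I,v)$, with an error of $\ell^2$ norm $O(\rho(I,v)^{1/2})$. As $\av{\|a\|^2}_J\le\tau$, we arrive at
\begin{equation}\label{expand}
A_R(f_{\at,R},f)(z)=\sum_{I'}\Lambda_{I'}+O\big(\tau^{1/2}\av{\rho(I,\cdot)}_J^{1/2}+Q^{-2}\big).
\end{equation}
Here $I'$ runs over the $O(\log L)$ intervals $I,I^+,I^{++},\dots$ inside $I_\at$, and
\begin{gather*}
\Lambda_{I'}=\frac1M\sum_\ell e(2\ell(y)x)\sum_t\psi(\alpha_\ell,t)\,a_\ell(y+t)\,\Delta_\ell(I',y-t),\\
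\psi(\alpha,t)=\varphi(t/M)\,\hat\varphi(2N\alpha t)\,\chi_{\{|\alpha|NM\le Q^6\}} .
\end{gather*}

If $\av{\|\Delta(I',\cdot)\|^2}_J\le\beta$, then $|\Lambda_{I'}|\lesssim\mu$. Otherwise $J$ lies in a maximal interval $J'\subset J^*$ with $\av{\|\Delta(I',\cdot)\|^2}_{J'}>\beta$. We keep the rectangles $T'=I'\times J'$ of this kind that are not contained in $\Omega$. By \eqref{mart} and \eqref{T},
\begin{equation}\label{Tprime}
\sum_T\sum_{T'}|T'|\lessapprox\beta^{-1}\lambda^{-2\gamma}|F|\lessapprox\lambda^{-1-3\gamma}|F| .
\end{equation}
Put $\mathcal P_{T'}=\mathcal P(a\chi_{J'},\Delta(I',\cdot)\chi_{J'})$. By \eqref{b}, Lemma \ref{model} applies to it with $\nu(v)=\av{f_v}_{I'}+\av{f_v}_{I'^+}$. We claim that
\begin{equation}\label{abel}
|\Lambda_{I'}|\lesssim\mathcal P_{T'}(z).
\end{equation}

To see this, note that $\sum_{t\ge0}\psi(\alpha_\ell,t)a_\ell(y+t)\Delta_\ell(I',y-t)$ equals
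\[
-\int_0^{M/8}\partial_t\psi(\alpha_\ell,t)\,(\lfloor t\rfloor+1)\,S^+_{\lfloor t\rfloor+1}\big(a_\ell,\Delta_\ell(I',\cdot)\big)(y)\,dt .
\]
As a function of $\alpha$, $\partial_t\psi(\alpha,t)$ has supremum and total variation $O(1/(1+t))$. For $t\ge1$ this follows by scaling, and for $t\le1$ it follows from $N|\alpha|\le Q^6/M\le1$. Summation by parts in the slope thus bounds the contribution of $t\ge0$ by $C\mathcal P_{T'}(z)$. The sum over $t\le0$ and the doubly counted term $t=0$ are treated in the same way. This proves \eqref{abel}.

\subsection{Conclusions}
Let $z\in E\setminus\Omega$ have the witness $R=I\times J$. We claim that one of the following holds.
\begin{enumerate}
\item[(i)] $|A_R(h_R,f)(z)|>\mu$.
\item[(ii)] $\av{\omega_{|I|}}_R>\beta$ or $\av{\omega'_{|J|}}_R>\beta$, for the functions of Proposition \ref{decomp}.
\item[(iii)] $\av{\rho(I,\cdot)}_J>\beta$ for some $T\supset R$ whose atom has $R\in\RR_\at$.
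\item[(iv)] $z\in T'$ and $\mathcal P_{T'}(z)>\mu$ for some $T'$.
\end{enumerate}
Otherwise Proposition \ref{decomp}, together with \eqref{CS}, \eqref{small}, \eqref{expand} and \eqref{abel}, gives $A_R(f,f)(z)\le C(\log L)^C\mu$ with $C$ independent of $C_1$. This is less than $\lambda$ once $C_1$ is large, a contradiction.

By \eqref{unif}, the points in case (i) have measure $\lesssim\mu^{-2}L^{-5}|F|\lesssim|F|$. By Lemma \ref{frozen}, those in case (ii) have measure $\lessapprox\lambda^{-7/8-2\gamma}|F|$. In case (iii) we apply the same lemma to the functions
\[
(x,v)\mapsto\sum_T\sum_{|I|=N}\rho(I,v)\chi_{I\times J^*}(x,v).
\]
By \eqref{mart} and \eqref{T}, this gives $\lessapprox\lambda^{-7/8-4\gamma}|F|$. In case (iv), Lemma \ref{model} and \eqref{Tprime} give $\lessapprox\lambda^{4\gamma}\lambda^{-1-3\gamma}|F|$.

Together with \eqref{omega}, these bounds show that $|E|\lessapprox\lambda^{\gamma-1}|F|$. Proposition \ref{RW} is proved, and with it Theorem \ref{main1}. \qed

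\begin{proof}[Proof of Corollary \ref{cor}]
Let $h_j=2^{-L_j}$ with $L_j=2^{2^j}$. Write $f=\sum_{j\ge0}f_j$, where $f_0+\dots+f_j$ is the average of $f$ on dyadic squares of side $h_j$, and do the same for $g$. The hypothesis gives $\|f_j\|_p+\|g_j\|_q\lesssim2^{-(C_0+1)j}$.

Let $h=h_{\max(i,j)}$, and let $f_i^*(z)$ and $g_j^*(z)$ be the suprema of $|f_i|$ and $|g_j|$ within distance $4h$ of $z$. These have norms comparable to those of $f_i$ and $g_j$, and $\MM_{(0,1]}(f_i,g_j)\le\MM_{[h,1]}(f_i^*,g_j^*)$. Theorem \ref{main1} now gives $\|\MM_{(0,1]}(f_i,g_j)\|_r\lesssim2^{-i-j}$.

So $\sum_{i,j}\MM_{(0,1]}(f_i,g_j)$ belongs to $L^r$ and is finite almost everywhere. For each pair of step functions the averages converge almost everywhere to $f_ig_j$. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main2}}

For $r>1$, boundedness follows from H\"older's inequality and two applications of Doob's inequality. For the lower bounds we use functions of finitely many digits.

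Reverse the order of the digits. We then work on $Z_n=\F_3^n\times\F_3^n$ with normalized counting measure, and average over the subgroups $H_k\times H_l$, where $H_k$ is spanned by the first $k$ coordinate vectors. For $A\subset Z_n$, let $\MM A$ denote the resulting maximal function of the pair $(\chi_A,\chi_A)$.

\subsection{The extension step}

\begin{lem}\label{extension}
Let $A\subset Z_n$ satisfy $A=-A$, and let $D=9^n$. There is a map $\Theta:Z_D\to Z_n$ such that the set
\[
A'=\{(z,z')\in Z_n\times Z_D:\ z+\Theta(z')\in A\}\subset Z_{n+D}
\]
has $|A'|=|A|$ and satisfies, at every point,
\[
\MM A'(z,z')\ge\max\big(\MM A(z+\Theta(z')),\ |A|/9\big).
\]
\end{lem}

\begin{proof}
List the elements of $Z_n$ as $v_1,\dots,v_D$ and put
\[
\Theta(x',y')=\sum_{j=1}^Dx'_j\,y'_{D+1-j}\,v_j .
\]
For fixed $z'$, the section of $A'$ is a translate of $A$. This gives $|A'|=|A|$ and the first lower bound.

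For the second, choose $j$ with $v_j=-z-\Theta(z')$, and let $(w,w')$ be uniformly distributed in $H_{n+j}\times H_{n+D+1-j}$. Then $w$ is uniform in $Z_n$ and independent of $w'=(s,t)$, and $\Theta(w')=s_jt_{D+1-j}v_j$. Since $\Theta$ is bilinear,
\[
\big(z+w+\Theta(z'+w')\big)+\big(z-w+\Theta(z'-w')\big)=2\big(z+\Theta(z')+\Theta(w')\big).
\]
The right side vanishes when $s_j=t_{D+1-j}=1$, which has probability $\frac19$. Given such a $w'$, the first point on the left lies in $A$ with probability $|A|$. The second then lies in $-A=A$.
\end{proof}

\subsection{Conclusions}
Let $r<1$ and take $A=\{0\}$. Then $|A'|=1/D$ and $\MM A'\ge1/(9D)$ everywhere, so
\[
\frac{\|\MM A'\|_r}{\|\chi_{A'}\|_p\|\chi_{A'}\|_q}\ge\frac19D^{1/r-1}.
\]
This example uses fewer than $2D$ digits in each variable. Since $D$ may be any power of $9$, the bound $\gtrsim L^{1/r-1}$ follows.

Let $r=1$. We must show that $\vartheta(A)=|A|^{-1}\int\MM A$ is unbounded. Given a nonempty $A_0\subset Z_n$, form the symmetric set
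\[
A=\big(A_0\times\{(1,0)\}\big)\cup\big((-A_0)\times\{(-1,0)\}\big)\subset Z_n\times Z_1=Z_{n+1}.
\]
The two cosets of $Z_n$ that meet $A$ have total measure $\frac29$, and the integral of $\MM A$ over them is at least $\vartheta(A_0)|A|$. Apply Lemma \ref{extension}, using the first lower bound when $z+\Theta(z')$ lies in these cosets and the second elsewhere. We obtain
\[
\vartheta(A')\ge\vartheta(A_0)+\tfrac7{81}.
\]
Iterating makes $\vartheta$ arbitrarily large, and Theorem \ref{main2} is proved. \qed

\end{document}
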